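# Can you check your Laplace approximation? The sample size and running time needed to certify a non-log-concave posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-sample error bounds for the Laplace approximation are now available without log-concavity. They require a guarantee that the likelihood has no competing mode, and they leave open how to obtain it. We determine the cost of this guarantee for index models, a class that includes robust regression and Gaussian mixtures. For Gaussian index data, the cost is governed by an integer $m_*$, defined by a moment problem that does not involve the dimension $d$. With $n\gg d^2\log d$ observations, we certify an error of order $d/\sqrt n$ in time $\exp\widetilde O\big(1+(d^{m_*}/n)^{1/(m_*-1)}\big)$, and in polynomial time once $n\gg d^{m_*}\log d$. The reported bound is valid for every data set. Apart from exact ties in the moment problem, we prove a matching lower bound for low-degree and spectral methods. For regular, correctly specified regression with any subgaussian design, we show that polynomial time and polynomially many observations suffice. Checking can be far harder than approximating: in one robust regression model, the approximation is accurate and easy to compute from about $d^2$ observations, while the certification threshold is $d^6$.

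## 1 Introduction

### 1.1 Motivation

A Laplace approximation is built from a single mode of the posterior. Kasprzak, Giordano and Broderick (2025), hereafter KGB, argued that users should be able to bound its error from their own data, whatever process generated those data. They proved such bounds, of order $d/\sqrt n$, without assuming log-concavity.

One input to their bounds is global. It is a number $\kappa>0$ such that, away from the mode, the average log-likelihood lies at least $\kappa$ below its maximum (their Assumptions 6 and 9). In their examples, $\kappa$ comes from concavity of the log-likelihood or from a one-dimensional calculation. For a non-concave likelihood, finding $\kappa$ is a global optimization problem, and grid search takes time exponential in $d$. The step cannot be skipped, since one overlooked mode can carry nearly all the posterior mass.

We therefore ask when the accuracy of a Laplace approximation can be certified efficiently.

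### 1.2 Our contribution

We study likelihoods that depend on each $d$-dimensional observation through a fixed number of linear projections. We provide

- a deterministic algorithm that bounds the total variation and 2-Wasserstein errors for every data set, with no global input;
- an integer $m_*$ that determines how much data and time the algorithm needs to report a small bound;
- a matching lower bound for low-degree and spectral methods;
- a polynomial-time certificate for unknown subgaussian designs;
- the exact value of $m_*$ in a family of robust regressions, where every even integer occurs.

Informally, and up to logarithmic factors, the tradeoff is
$$
\log(\text{running time})\ \asymp\ 1+\Big(\frac{d^{m_*}}{n}\Big)^{1/(m_*-1)} .
$$
The lower bound is unconditional for the two classes of methods just named. For arbitrary algorithms we prove a reduction from a hidden-subspace testing problem, whose hardness is conjectural.

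### 1.3 Related work

Existing high-dimensional Laplace bounds assume log-concavity or take a global condition as given. This remains true of the recent expansions of Katsevich and Katsevich (2026). Egéa et al. (2026) approximate posteriors around several specified modes. To our knowledge, the cost of verifying the global condition has not been determined.

The cost of *finding* the parameter of a Gaussian single-index model is described by the generative exponent of Damian et al. (2024). Our problem is different, and our lower bound holds even when the true parameter is known.

Our upper bound draws on two lines of work. Polynomial majorants and their dual moment problems are central to testable learning (Rubinfeld and Vasilyan, 2022; Gollakota et al., 2022) and to certificates of anti-concentration (Karmalkar et al., 2019). Large matrices that trade time for data appear in Raghavendra et al. (2017), Wein et al. (2019) and Hastings (2020). Guruswami et al. (2024) obtained such a tradeoff for certifying that a random subspace is well spread. Our construction handles an arbitrary Lipschitz loss and attains the exact value of its moment problem. A constant-factor loss would not identify $m_*$.

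Our lower bound uses quiet planting (Bandeira et al., 2019) and moment matching in a hidden subspace (Diakonikolas et al., 2017). We use the samplewise degree of Brennan et al. (2021) and the trace argument of Kunisky et al. (2019). Our example is close in spirit to the hard instances for list-decodable regression of Diakonikolas et al. (2021). The local part of our error bound follows KGB.

### 1.4 Structure of the paper

Section 2 gives the assumptions and defines $m_*$. Section 3 states the main results, Section 4 discusses them, and Section 5 explains the proofs. Section 6 treats general designs and Section 7 works out an example. Section 8 concludes. Complete proofs are in the appendices.

## 2 Setup, assumptions and notation

### 2.1 Setup

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\gamma_d$ for standard Gaussian measure. Fix an integer $q\ge1$ and $R>0$, and let $d\ge 2q$. A *frame* is a matrix with $q$ orthonormal columns.

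For data $(y_i,x_i)\in\mathcal Y\times\mathbb R^d$, $i\le n$, with $n$ even, and for $\Theta\in\mathbb R^{d\times q}$, put
$$
F_n(\Theta)=\frac1n\sum_{i=1}^n\ell(y_i,\Theta^Tx_i,\Theta^T\Theta).
$$
The posterior $\Pi_n$ has density proportional to $e^{nF_n}$ on $\{|\Theta|\le R\}$. For a candidate mode $\hat\Theta$, let $J=-F_n''(\hat\Theta)$, and let $\nu_n$ be the posterior law of $\sqrt n(\Theta-\hat\Theta)$. Define
$$
\operatorname{err}(\hat\Theta)=\mathrm{TV}\big(\nu_n,\mathcal N(0,J^{-1})\big)+W_2\big(\nu_n,\mathcal N(0,J^{-1})\big),
$$
with value $\infty$ unless $J\succ0$. The second term bounds the error in the mean and standard deviation of every unit linear functional.

A **certifier** takes the data, $\hat\Theta$, and two pilot estimates. It returns $\varepsilon\in[0,\infty]$ such that $\operatorname{err}(\hat\Theta)\le\varepsilon$ *for every input*. We count real arithmetic and standard linear algebra, and allow evaluation of $\ell$ and its derivatives.

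A certifier **succeeds** under a sequence of data laws if $\varepsilon\to0$ in probability on the following inputs. The candidate is within $1/n$ of a maximizer of $F_n$. For $j=1,2$, pilot $j$ depends only on half $j$ of the sample and is within $1/n$ of a maximizer of that half's likelihood.

### 2.2 Assumptions

**Assumption 1.** The derivatives of $\ell(y,t,\Gamma)$ in $(t,\Gamma)$ of orders one to three are continuous and bounded by $B$, with respect to the norm $|t|+|\Gamma|$.

We normalize $\ell(y,0,0)=0$, which does not change the posterior. The validity of our main certificate needs only Assumption 1. The next two assumptions describe data on which it is small.

**Assumption 2.** The observations are i.i.d. from a law $P$ with density $h(y,E_0^Tx)$ with respect to $\mu\otimes\gamma_d$. Here $E_0$ is a frame, $\mu$ and $h$ do not depend on $d$, and $\log h(y,\cdot)$ is $B$-Lipschitz.

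Write $s=E_0^Tx$. Every parameter has the form $\Theta=E_0A+VC$, where $V$ is a frame orthogonal to $E_0$ and
$$
(A,C)\in\mathcal D=\{(A,C)\in(\mathbb R^{q\times q})^2:|A|^2+|C|^2\le R^2\}.
$$
With $Z\sim\gamma_q$ independent of $(y,s)$, set
$$
f^{A,C}_{y,s}(z)=\ell(y,A^Ts+C^Tz,A^TA+C^TC),\qquad M(A,C)=\mathbb Ef^{A,C}_{y,s}(Z).
$$

**Assumption 3.** There are $c_0>0$ and a symmetric $A_0\succ0$ with $|A_0|<R$ such that, with $M_0=M(A_0,0)$,
$$
M(A,C)\le M_0-c_0\big(|A-A_0|^2+|C|^2\big)\quad\text{on }\mathcal D.
$$

We put $\Theta_0=E_0A_0$. In all asymptotic statements, $d\to\infty$, $n/(d^2\log d)\to\infty$ and $n\le d^{O(1)}$. The letters $K,c$ denote positive constants independent of $n$ and $d$.

### 2.3 The certification exponent

For a Lipschitz function $f$ on $\mathbb R^q$ and $m\ge1$, define
$$
\mathcal U_mf=\inf\{\mathbb E\,p(Z):p\text{ a polynomial},\ \deg p\le2m,\ p\ge f\},
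$$
and let $M_m(A,C)=\mathbb E\,\mathcal U_mf^{A,C}_{y,s}$.

Order $m$ is **sufficient** if $M_m<M_0$ on $\mathcal D\setminus\{(A_0,0)\}$. It is **insufficient** if $M_m>M_0$ somewhere on $\mathcal D$. The **certification exponent** $m_*$ is the smallest sufficient order $m\ge2$.

**Proposition 1.** *Under Assumptions 1–3, $m_*$ is finite, and every order $m\ge m_*$ is sufficient.*

### 2.4 Examples of models satisfying the assumptions

With Gaussian covariates, Assumptions 1 and 2 hold for Student-$t$ regression and for logistic regression with label noise. They also hold for Gaussian location mixtures with known weights $w_j$, where there is no response and $\ell=\log\sum_jw_je^{t_j-\Gamma_{jj}/2}$. For a correctly specified model with an interior parameter of full rank, Assumption 3 amounts to identifiability and nonsingular Fisher information. In a mixture, distinct weights remove label switching.

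## 3 Main results

### 3.1 A certificate at every sample size

**Theorem 2.** *Suppose Assumption 1 holds, and fix $m\ge2$ and $\eta>0$. For each integer $k$ with $m\le k\le d-q$, there is a deterministic certifier with running time $nd^{O(k)}$.*

*Suppose also that Assumptions 2 and 3 hold, that $m\ge m_*$, and that $\eta$ is a sufficiently small constant. If $k=o(d)$ and*
$$
\frac{n\,k^{m-1}}{d^m\log d}\to\infty,\tag{3.1}
$$
*then the certifier succeeds, with $\varepsilon=O_P(d/\sqrt n)$.*

### 3.2 A matching obstruction

A statistic has **degree at most $D$** if it is a sum of square-integrable functions, each depending on at most $D$ observations. This includes all polynomials of degree at most $D$ in the data whose terms are square-integrable.

**Theorem 3.** *Suppose Assumptions 1–3 hold and order $m-1\ge1$ is insufficient. There are laws $Q_n$ on data sets and a constant $r>0$ with the following properties.*

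*(a) Under $Q_n$, the posterior mass of $\{|\Theta-\Theta_0|\le2r\}$ tends to zero in probability.*

*(b) If $nD^{m-1}/d^m\to0$, then, uniformly over statistics $S$ of degree at most $D$,*
$$
|\mathbb E_{Q_n}S-\mathbb E_{P^n}S|\le o(1)\sqrt{\operatorname{Var}_{P^n}S}.
$$

*(c) Every certifier that succeeds under $P^n$ gives, with polynomial extra time, a test of $P^n$ against $Q_n$ whose error probabilities tend to zero.*

Call a symmetric matrix-valued statistic $Y$ a **spectral certificate** if, for every data set, $\|Y\|\le1$ implies $\Pi_n(|\Theta-\Theta_0|\le2r)\ge1/2$.

**Corollary 4.** *Let $D$ be as in Theorem 3(b). Let $Y$ be an $N\times N$ spectral certificate whose entries have degree at most $D_0$. If $j$ is an integer with $2jD_0\le D$ and $\log(4N)=o(j)$, then*
$$
\big(\mathbb E_{P^n}\|Y\|^{4j}\big)^{1/4j}\ge1-o(1).
$$

## 4 Discussion of the results

### 4.1 Dependence on the sample size and the dimension

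Taking $k=m=m_*$ gives polynomial time when $n\gg d^{m_*}\log d$. Taking $k$ of order $d^{(m_*-2)/(m_*-1)}$ covers the whole range $n\gg d^2\log d$. So every model satisfying our assumptions has a subexponential certificate almost as soon as $d/\sqrt n$ is small.

Suppose order $m_*-1$ is insufficient. Corollary 4 then shows that a spectral certificate with entries of bounded degree cannot stay below its threshold, in the stated moment sense, when
$$
\log N=o\big((d^{m_*}/n)^{1/(m_*-1)}\big).
$$
Theorem 2 attains this size up to logarithmic factors in the exponent. The results can fail to match when the moment problem has an exact tie, so that an order is neither sufficient nor insufficient. Section 7 gives examples without ties.

### 4.2 Dependence on the data

The law $Q_n$ is a mixture of i.i.d. laws, each with bounded density ratio to $P$. The obstruction therefore applies even to certifiers that are required to be valid only with high probability under such laws. It reflects the cost of guarding against misspecification.

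### 4.3 Computability

The certifier does not use $h$, $E_0$ or $A_0$. A poor choice of $m$, $k$ or $\eta$ can make its output large, but cannot make it wrong. We have not optimized the constants, which are large.

Theorem 3(b) is standard evidence that the test in (c) requires time about $e^{D}$. It is not a proof of this for all algorithms, and general forms of the low-degree conjecture have counterexamples (Buhai et al., 2025).

## 5 Our proof techniques

Near the mode we use the log-Sobolev argument of KGB. Away from it, the low-dimensional coordinates $(A,C)$ can be enumerated. The difficulty is the maximum over the frame $V$.

We replace each likelihood term by a polynomial majorant in $z=V^Tx$. Polynomials alone cannot work below $n=d^m$: when $V$ points at one observation, that observation contributes about $d^m/n$ to the average of $|z|^{2m}$.

We therefore multiply each majorant by a damping factor of roughly $\exp(-ck|z|^2/d)$. For a Lipschitz loss, damping costs only $O(\sqrt{k/d})$. The damped polynomial is exactly a quadratic form in a $k$-fold tensor power built from $V$, and its matrix has norm $O((d/k)^m)$. After whitening, matrix Bernstein controls all $V$ at once under (3.1).

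The lower bound uses the dual of the same moment problem. If majorants of degree $2m-2$ cannot exclude a competing mode, then some conditional law of $z$ creates that mode while matching Gaussian moments. We match one further moment at negligible cost and hide this law in a random subspace.

## 6 Further results: unknown subgaussian designs

Gaussian structure gives the exact exponent, but polynomial-time certification does not need it.

**Theorem 5.** *Let $\ell(y,t)$ satisfy Assumption 1. Suppose that $e^{\ell(\cdot,t)}$, $t\in\mathbb R^q$, are distinct probability densities with nonsingular Fisher information, and allow integration against them as a computational step. Let the observations be i.i.d., where $x$ is centered, isotropic and $K_0$-subgaussian, and $y$ given $x$ has density $e^{\ell(\cdot,\Theta_0^Tx)}$ with $|\Theta_0|\le R/2$.*

*There are a constant $a$ and a polynomial-time certifier, depending only on $\ell,R,K_0$, that succeeds with $\varepsilon=O_P(d/\sqrt n)$ whenever $n\ge d^a$.*

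## 7 Example application: checking can be much harder than approximating

Let $p_\sigma$ be the centered logistic density with scale $\sigma$. Consider the correctly specified regression
$$
y=\theta_0^Tx+e,\qquad x\sim\gamma_d,\qquad |\theta_0|=1,\qquad e\sim p=\alpha p_\sigma+(1-\alpha)p_1,
$$
with $e$ independent of $x$. A fraction $\alpha$ of the measurements are precise. Define
$$
\alpha_m=\frac{4^j}{(2j+1)\binom{2j}{j}},\qquad j=\lfloor m/2\rfloor .
$$

**Proposition 6.** *Let $m\ge2$ be even and $\alpha_m<\alpha<\alpha_{m-1}$. For every sufficiently large $R$, and then every sufficiently small $\sigma$, we have $m_*=m$, and order $m-1$ is insufficient.*

| Fraction of precise measurements | Certification threshold |
|---|---|
| $2/3<\alpha<1$ | $d^2$ |
| $8/15<\alpha<2/3$ | $d^4$ |
| $16/35<\alpha<8/15$ | $d^6$ |
| $\alpha\to0$, avoiding the $\alpha_m$ | $d^{(1+o(1))\pi/(2\alpha^2)}$ |

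In each case, least squares followed by gradient ascent finds the mode in polynomial time, by Lemma 9 below. The Laplace approximation is accurate once $n\gg d^2\log d$. Yet for $\alpha=1/2$ the threshold for polynomial-time certification is $d^6$. At $n=d^{2+o(1)}$, the cost given by our matching bounds is $\exp(d^{4/5+o(1)})$.

## 8 Conclusions and future work

The global condition behind finite-sample Laplace bounds can be certified, and a fixed-dimensional moment problem determines the cost. Three questions remain: the exact exponent for non-Gaussian designs, the behavior at exact ties, and whether the lower bound follows from a worst-case complexity assumption.

## Appendix A. Introductory arguments

We use matrix Bernstein in the following form (Tropp, 2012). If $W_i$ are i.i.d. symmetric $N\times N$ matrices with $\|W_i\|\le L$ and $\|\mathbb EW_i^2\|\le v$, then
$$
\Big\|\frac1n\sum_iW_i-\mathbb EW_1\Big\|=O_P\Big(\sqrt{\frac{v\log 2N}{n}}+\frac{L\log 2N}{n}\Big).\tag{A.1}
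$$

### A.1 The moment problem

Let $\mathcal F$ be the set of $BR$-Lipschitz functions on $\mathbb R^q$ that vanish at zero. It is compact in the norm $\|f\|_*=\sup_z|f(z)|/(1+|z|^2)$.

**Lemma 7.** *The infimum defining $\mathcal U_mf$ is attained. It equals the supremum of $\int f\,d\nu$ over probability measures $\nu$ with Gaussian moments through degree $2m$. In particular, $|\mathcal U_mf-\mathcal U_mg|\le(1+q)\|f-g\|_*$.*

*Proof.* Every majorant gives an upper bound on the supremum. Conversely, view the supremum as a function of the prescribed moments of degrees $1,\dots,2m$. This function is finite and concave. The Gaussian moment vector is interior to its domain, because bounded, compactly supported perturbations of the Gaussian density move the moments in every direction. A supporting affine function there, evaluated at point masses, is a majorant whose Gaussian mean equals the supremum. The last claim uses $\int|z|^2d\nu=q$. ∎

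*Proof of Proposition 1.* By Lemma 7, the functions $M_m$ are continuous and nonincreasing in $m$. Measures matching more and more Gaussian moments converge weakly to $\gamma_q$, with bounded second moments. Thus $M_m\to M$ pointwise, and uniformly by Dini's theorem.

For $m\ge2$, Taylor's theorem and the matched fourth moments give $M_m\le M+K|C|^3$, with $K$ independent of $m$. Assumption 3 now gives the required strict inequality in a fixed punctured neighborhood of $(A_0,0)$. Uniform convergence gives it elsewhere for large $m$. ∎

### A.2 From a likelihood gap to an error bound

Compute
$$
\zeta=\Big\|\frac1n\sum_i\operatorname{vec}(x_ix_i^T-I)\operatorname{vec}(x_ix_i^T-I)^T\Big\|,\qquad b=2R+(1+\sqrt\zeta)^{1/2}.
$$
If $|H|=1$, then $|H^Tx|^2=1+\langle HH^T,xx^T-I\rangle$. Hence the empirical $L^4$ norm of $|H^Tx|+2R$ is at most $b$. By the chain rule, the first three derivatives of $F_n$ on the parameter ball are bounded by
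$$
Bb,\qquad B(b^2+2),\qquad B_3:=B(b^3+6b).
$$
Both $F_n$ and the two half-sample averages are $\Lambda$-Lipschitz, where $\Lambda=2Bb$.

Put $\lambda=\lambda_{\min}(J)$, $\tau=\operatorname{tr}J^{-1}$ and $\delta=\min\{\lambda/(2B_3),R-|\hat\Theta|\}$. Our certifiers return $\infty$ unless $\delta>0$.

**Lemma 8.** *Suppose $\kappa>0$ and $F_n(\Theta)\le F_n(\hat\Theta)-\kappa$ whenever $|\Theta|\le R$ and $|\Theta-\hat\Theta|\ge\delta$. Then*
$$
\operatorname{err}(\hat\Theta)\le\Big(\frac1{\sqrt{2\lambda}}+\frac2\lambda\Big)\phi+t_1+t_2+3\sqrt\tau\,t_1^{1/4}+2R\sqrt{nt_2},\tag{A.2}
$$
*where $\delta'=\min\{\delta,\kappa/(2\Lambda)\}$ and*
$$
\phi=\sqrt n|F_n'(\hat\Theta)|+\frac{\sqrt3B_3\tau}{2\sqrt n},\qquad t_1=e^{-\lambda(\delta\sqrt n-\sqrt\tau)_+^2/2},\qquad t_2=(R/\delta')^{dq}e^{-n\kappa/2}.
$$

*Proof.* Condition both rescaled laws on the centered ball of radius $\delta\sqrt n$. The conditioned posterior is $\lambda/2$-strongly log-concave. The conditioned Gaussian has fourth moment at most $3\tau^2$. By Taylor's theorem, its Fisher divergence from the conditioned posterior is at most $\phi^2$.

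The Bakry–Émery inequality bounds the corresponding relative entropy by $\phi^2/\lambda$. The Pinsker and Talagrand inequalities give the first term of (A.2).

Gaussian concentration bounds the discarded Gaussian mass by $t_1$. On the $\delta'$-ball about $\hat\Theta$ we have $F_n\ge F_n(\hat\Theta)-\kappa/2$, so comparing volumes bounds the discarded posterior mass by $t_2$.

Finally, couple each law with its conditioned version by resampling outside the ball. The squared costs are at most $4\sqrt3\tau\sqrt{t_1}$ and $4R^2nt_2$, respectively. ∎

### A.3 Typical data

**Lemma 9.** *Under Assumptions 1–3, there are constants $K,c,r_0$ such that, with probability tending to one, $b\le K$ and $F_n''\preceq-cI$ on the $r_0$-ball about $\Theta_0$. Moreover, $\sup|F_n-\mathbb EF_n|\to0$ in probability, and the maximizer of $F_n$ is within $O_P(\sqrt{d/n})$ of $\Theta_0$. The same holds for each half.*

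*Proof.* The density of $x$ relative to $\gamma_d$ is at most $Ke^{B|s|}$. Thus $x$ is uniformly subgaussian, and $|x|^2>4d$ has exponentially small probability. Cauchy–Schwarz and Gaussian hypercontractivity give $\mathbb E\langle H,xx^T-I\rangle^2\le K|H|^2$.

Truncate at $|x|^2\le4d$ and apply (A.1) with $L,v=O(d^2)$. This gives $\zeta\le K$ and $\|F_n''(\Theta_0)-\mathbb EF_n''(\Theta_0)\|=o_P(1)$. Assumption 3 gives $\mathbb EF_n''(\Theta_0)\preceq-2c_0I$. The third-derivative bound then gives the Hessian claim.

Uniform convergence follows from subgaussian concentration on nets of size $e^{O(d)}$ and the Lipschitz bound. It places the maximizer in the $r_0$-ball. The rate follows from strong concavity and $\mathbb E|F_n'(\Theta_0)|^2=O(d/n)$. ∎

## Appendix B. Proof of Theorem 2

### B.1 Damped polynomials as quadratic forms

Let $d'=d-q$. Below, $\mathbf a,\mathbf b\in\mathbb N^q$ are multi-indices of degree at most $m$.

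**Lemma 10.** *Let $m\le k\le d'$. To each frame $V$ in $\mathbb R^{d'}$ we can assign a unit vector $\psi_V$ of dimension $(1+qd')^k$, and to each unit $u\in\mathbb R^{d'}$ matrices $T_{\mathbf a}(u)$, such that, with $z=\sqrt{d'}V^Tu$,*
$$
\langle T_{\mathbf a}(u)\psi_V,T_{\mathbf b}(u)\psi_V\rangle=z^{\mathbf a+\mathbf b}\omega(z),\qquad\omega(z)=\Big(1-\frac{|z|^2}{(q+1)d'}\Big)^{k-m}.
$$
*The entries of $T_{\mathbf a}$ are polynomials in $u$ of degree at most $2k$, and $\|T_{\mathbf a}(u)\|^2\le K(d'/k)^m$.*

*Proof.* Work in $\mathbb R\oplus(\mathbb R^{d'})^q$, with $e_0$ the unit vector of the first summand. Write $v_1,\dots,v_q$ for the columns of $V$, and set
$$
w=(1,v_1,\dots,v_q)/\sqrt{q+1},\qquad\psi_V=w^{\otimes k}.
$$
Let $u^{(l)}$ be the copy of $u$ in block $l$. Let $\mathsf P$ project orthogonally away from $u^{(1)},\dots,u^{(q)}$.

Suppose $\mathbf a$ has degree $j$. Consider the words in $\{0,\dots,q\}^k$ in which each letter $l\ge1$ occurs $\mathbf a_l$ times. Their number $N_{\mathbf a}$ is at least $\binom kj\ge(k/m)^j$. Each word defines a map on tensors: contract the slots labelled $l\ge1$ with $u^{(l)}$, and apply $\mathsf P$ to the other slots. These maps are partial isometries with mutually orthogonal initial spaces. Their average therefore has norm at most $N_{\mathbf a}^{-1/2}$.

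After this average, contract the first $m-j$ remaining slots with $e_0$, and multiply by $(d')^{j/2}(q+1)^{m/2}$. Call the result $T_{\mathbf a}(u)$. Its squared norm is at most $(q+1)^m(md'/k)^j$, and
$$
T_{\mathbf a}(u)\psi_V=z^{\mathbf a}(\mathsf Pw)^{\otimes(k-m)}.
$$
Since $|\mathsf Pw|^2=1-|z|^2/((q+1)d')$, the identity follows. ∎

We have $0\le1-\omega(z)\le\min\{1,k|z|^2/d'\}\le|z|\sqrt{k/d'}$. So, if $f\in\mathcal F$ and $p\ge f$,
$$
f(z)\le p(z)\omega(z)+BR\sqrt{k/d'}\,|z|^2.\tag{B.1}
$$

### B.2 A bound valid for all data

Fix a finite $\eta$-net $(f^{(j)})$ of $\mathcal F$. Write optimal majorants of its members as
$$
p_j(z)=\sum_{\mathbf a,\mathbf b}S^j_{\mathbf a\mathbf b}z^{\mathbf a+\mathbf b},
$$
with $S^j$ symmetric. This dictionary depends only on $B,R,q,m,\eta$. Define
$$
O_j(u)=\sum_{\mathbf a,\mathbf b}S^j_{\mathbf a\mathbf b}T_{\mathbf a}^TT_{\mathbf b},\qquad \bar O_j=\mathbb E_uO_j(u),\qquad G=I+\mathbb E_u\sum_{\mathbf a}T_{\mathbf a}^TT_{\mathbf a},
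$$
where $u$ is uniform on the sphere. Spherical moments are explicit, so these matrices can be computed in time $d^{O(k)}$. By Lemma 10 and rotation invariance, the numbers $\pi_j=\psi_V^T\bar O_j\psi_V$ and $\varrho=\psi_V^TG\psi_V$ do not depend on $V$. Also, $\varrho\le K$.

Take one half of the sample, and write $\operatorname{av}_i$ for its average. Let $\tilde\Theta=\hat E\hat A$ be a polar decomposition of the pilot from the *other* half. Put $\hat s_i=\hat E^Tx_i$, and let $\xi_i\in\mathbb R^{d'}$ be the component of $x_i$ orthogonal to $\hat E$. Set $u_i=\xi_i/|\xi_i|$, choosing any unit vector if $\xi_i=0$, and
$$
\beta=\|d'\operatorname{av}_iu_iu_i^T\|,\qquad\epsilon=\max_i\big||\xi_i|/\sqrt{d'}-1\big|.
$$

Fix $(A,C)\in\mathcal D$ and let $f_i=f^{A,C}_{y_i,\hat s_i}$. Choose $j(i)$ with $\|f_i-f_i(0)-f^{(j(i))}\|_*\le2\eta$. Since the functions are uniformly Lipschitz, this needs their values only on a fixed finite grid. Form
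$$
Y=\operatorname{av}_iW_i,\qquad W_i=G^{-1/2}\big(O_{j(i)}(u_i)-\bar O_{j(i)}\big)G^{-1/2}.
$$

For any frame $V$ orthogonal to $\hat E$, put $z_i=\sqrt{d'}V^Tu_i$. Then $\operatorname{av}_i|z_i|^2\le q\beta$ and $|V^T\xi_i-z_i|\le\epsilon|z_i|$. Lemma 10 gives
$$
\operatorname{av}_ip_{j(i)}(z_i)\omega(z_i)\le\operatorname{av}_i\pi_{j(i)}+\varrho\|Y\|.
$$
By (B.1), the half-sample log-likelihood at $\hat EA+VC$ is therefore at most
$$
U(A,C)=\operatorname{av}_i\big(f_i(0)+\pi_{j(i)}\big)+\varrho\|Y\|+2\eta(1+q\beta)+BR\big(q\beta\sqrt{k/d'}+\epsilon\sqrt{q\beta}\big).\tag{B.2}
$$
This holds for every $V$ and every data set.

### B.3 The bound on typical data

We show that, for fixed $(A,C)$,
$$
U(A,C)\le M_m(A,C)+K\eta+o_P(1),\tag{B.3}
$$
with $K$ independent of $\eta$. Condition on the pilot. By Lemma 9, we may assume $|\hat E-E_0|\le d^{-1/4}$.

Let $L=(d/k)^m$ and $X_i=G^{-1/2}\sum_{\mathbf a}T_{\mathbf a}(u_i)^TT_{\mathbf a}(u_i)G^{-1/2}$. If $T$ is the column of blocks $T_{\mathbf a}G^{-1/2}$, then $X_i=T^TT$ and $G^{-1/2}O_jG^{-1/2}=T^T(S^j\otimes I)T$. Also $\|T\|^2\le KL$ and $\mathbb E_uX_i\preceq I$. Hence, with a constant $K'$ depending on the dictionary,
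$$
\pm W_i\preceq K'(X_i+I),\qquad W_i^2\preceq K'L(X_i+I),\qquad\|W_i\|\le K'L.\tag{B.4}
$$

Let $\hat P$ have density $h(y,\hat E^Tx)$. Under $\hat P$, the vector $u_i$ is uniform and independent of $j(i)$, so $W_i$ has mean zero.

On the event $|s_i-\hat s_i|\le d^{-1/8}$, we have $dP/d\hat P=1+O(d^{-1/8})$. The complement has probability at most $e^{-cd^{1/4}}$ under both laws. Thus (B.4) gives
$$
\|\mathbb E_PW_i\|=o(1),\qquad\|\mathbb E_PW_i^2\|=O(L).
$$
The logarithm of the matrix dimension is $O(k\log d)$, and (3.1) says that $Lk\log d=o(n)$. By (A.1), $\|Y\|=o_P(1)$.

Next, $|\xi_i|^2/d'\to1$ uniformly in $i$, in probability. Hence $\epsilon=o_P(1)$, and $\beta\le K$ with probability tending to one. Since $k=o(d)$, we have $\pi_j\to\mathbb Ep_j(Z)=\mathcal U_mf^{(j)}$. Lemma 7 gives
$$
f_i(0)+\pi_{j(i)}\le\mathcal U_mf^{A,C}_{y_i,s_i}+BR|s_i-\hat s_i|+2(1+q)\eta+o(1).
$$
The law of large numbers proves (B.3).

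### B.4 Conclusion

Take a fixed $\eta$-net of $\mathcal D$. For each half, maximize $U$ over the net points whose distance from $(\hat A,0)$ is at least $\delta-\eta-|\hat\Theta-\tilde\Theta|$, and add $\Lambda\eta$. Call the results $\bar U_1,\bar U_2$.

Since $|\hat EA+VC-\tilde\Theta|=|(A,C)-(\hat A,0)|$, these numbers bound the two half-likelihoods on $\{|\Theta-\hat\Theta|\ge\delta\}$. Put
$$
\kappa=F_n(\hat\Theta)-(\bar U_1+\bar U_2)/2.
$$
Return the right side of (A.2) if $\kappa>0$, and $\infty$ otherwise. This is a certifier with the stated running time.

On the inputs in the definition of success, Lemma 9 gives $\lambda\ge c$ and $\delta\ge\delta_0>0$ with probability tending to one. It also gives $|F_n'(\hat\Theta)|=O_P(1/n)$ and $F_n(\hat\Theta)\to M_0$.

If $\eta<\delta_0/4$, the selected net points are eventually at distance at least $\delta_0/2$ from $(A_0,0)$. At such points $M_m\le M_0-\kappa_0$, where $\kappa_0>0$ does not depend on $\eta$. By (B.3), $\kappa\ge\kappa_0-K\eta-o_P(1)$. For small $\eta$, both $t_1$ and $t_2$ are at most $e^{-cn}$, and (A.2) is $O_P(d/\sqrt n)$. ∎

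## Appendix C. Proofs of Theorem 3 and Corollary 4

**Lemma 11.** *Let $f\in\mathcal F$, $m\ge2$ and $\eta>0$. There is a bounded probability density $1+g$ relative to $\gamma_q$ such that $g$ is orthogonal to all polynomials of degree at most $2m-1$, and $\int f(1+g)\,d\gamma_q\ge\mathcal U_{m-1}f-\eta$.*

*Proof.* Take a nearly optimal measure from Lemma 7. Richter's theorem states that finitely many integrals of a probability measure can be reproduced by a finitely supported one, so we may take it finitely supported. Mix it with a small amount of $\gamma_q$. The result matches Gaussian moments through degree $2m-2$.

Because $2m-1$ is odd, the negative of its moment tensor of that degree is a finite sum $\sum_lc_lw_l^{\otimes(2m-1)}$ with $c_l\ge0$. Add atoms of mass $c_lL^{-(2m-1)}$ at $Lw_l$. This corrects the top moments. It changes the lower moments, the total mass and the integral of $f$ by $O(1/L)$.

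Restore the lower moments and the mass, without changing the top moments, by a bounded, compactly supported perturbation of the Gaussian component of size $O(1/L)$. For large $L$, the measure remains nonnegative.

Finally, replace a variable $X$ with this law by $\rho X+\sqrt{1-\rho^2}Z$. This preserves the matched moments and gives a bounded density relative to $\gamma_q$. Its effect on the integral of $f$ vanishes as $\rho\uparrow1$. ∎

Choose $(A,C)$ with $M_{m-1}(A,C)>M_0$. Apply Lemma 11 to a fine finite net of $\mathcal F$. We obtain a measurable family $g_{y,s}$, drawn from finitely many bounded functions, such that
$$
\mathbb E\int f^{A,C}_{y,s}(1+g_{y,s})\,d\gamma_q\ge M_0+\eta_1,\qquad\eta_1>0.
$$
For a frame $V$ orthogonal to $E_0$, let $dQ_V/dP=1+g_{y,s}(V^Tx)$. Define $Q_n=\mathbb E_VQ_V^n$, with $V$ uniform.

**Part (a).** The law of $(y,s)$ is unchanged, so $F_n(\Theta_0)\to M_0$. At $\Theta_1=E_0A+VC$, we have $F_n(\Theta_1)\ge M_0+\eta_1-o_P(1)$.

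Since $dQ_V/dP$ is bounded, the proof of $b\le K$ in Lemma 9 still applies. So $F_n$ has a constant Lipschitz bound $\Lambda_0$ with probability tending to one. Take $r\le\min\{r_0,R-|\Theta_0|,\eta_1/(8\Lambda_0)\}$. The part of the parameter ball within $2r$ of $\Theta_1$ contains a ball of radius $r$. Comparing densities and volumes gives, with probability tending to one,
$$
\Pi_n(|\Theta-\Theta_0|\le2r)\le2^{dq}e^{-n\eta_1/3}.
$$

**Part (b).** Expand the likelihood ratio $\mathbb E_V\prod_i(1+g_{y_i,s_i}(V^Tx_i))$ over subsets of observations. The terms are orthogonal. The squared norm of its nonconstant part of degree at most $D$ is
$$
\sum_{j=1}^D\binom nj\mathbb E_{V,V'}\big[\chi(V,V')^j\big],\qquad\chi(V,V')=\mathbb E_P\big[g_{y,s}(V^Tx)g_{y,s}(V'^Tx)\big],
$$
where $V,V'$ are independent. Each $g_{y,s}$ has Hermite rank at least $2m$, so $|\chi|\le K\|V^TV'\|^{2m}$. Spherical moments give
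$$
\mathbb E\|V^TV'\|^{2l}\le(2q^2l/d')^l.
$$
The sum is therefore at most $\sum_{j=1}^D(Knj^{m-1}/d^m)^j=o(1)$. Cauchy–Schwarz proves (b).

**Part (c).** Run projected gradient ascent on the $r$-ball about $\Theta_0$, for the full sample and for each half. Pass the results to the certifier. Accept $P^n$ if $\varepsilon<1/2$ and $\operatorname{tr}(nJ)^{-1}\le r^2/10$.

Under $P^n$, Lemma 9 shows that polynomially many steps produce inputs of the kind required for success. The test then accepts with probability tending to one.

Whenever the trace condition holds, Markov's inequality shows that the Laplace approximation gives mass at least $0.9$ to the $2r$-ball about $\Theta_0$. Under $Q_n$, part (a) and the validity of the certifier then force $\varepsilon\ge0.9-o_P(1)$. ∎

*Proof of Corollary 4.* We may assume the stated moment is finite. By (a), $\|Y\|>1$ with $Q_n$-probability tending to one. Apply (b) to $\operatorname{tr}Y^{2j}$. For large $d$,
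$$
\tfrac12\le\mathbb E_{Q_n}\operatorname{tr}Y^{2j}\le2N\big(\mathbb E_{P^n}\|Y\|^{4j}\big)^{1/2}.
$$
Take $2j$-th roots. ∎

## Appendix D. Proof of Theorem 5

We use the main theorem of Diakonikolas et al. (2024). For a centered $K_0$-subgaussian vector $x$ and every even $l$, the polynomial
$$
(KK_0\sqrt l)^l|v|^l-\mathbb E(v^Tx)^l
$$
is a sum of squares, with $K$ universal.

For fixed $l$ and large $a$, the empirical moment tensor is within $o_P(1)$ of its mean in Frobenius norm. A semidefinite program therefore gives a bound on $\sup_{|v|=1}\operatorname{av}_i(v^Tx_i)^l$ that is always valid, and is at most $(K\sqrt l)^l$ with probability tending to one. Here averages are over the full sample.

Use the case $l=4$ to define $b$ in Appendix A.2. By Minkowski's inequality, the bound for unit vectors also bounds the $L^4$ norm of $|H^Tx|$ when $|H|=1$.

**The mean term.** Let $\mathcal K(t,t')$ be the Kullback–Leibler divergence between model densities. Identifiability, nonsingular information and compactness give $\mathcal K(t,t')\ge c_L|t-t'|^2$ for $|t|,|t'|\le L$.

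Put $t_i=\hat\Theta^Tx_i$ and $u_i=(\Theta-\hat\Theta)^Tx_i$. At most a fraction $2(Rb/L)^4$ of indices have $\max(|t_i|,|t_i+u_i|)>L$. By Cauchy–Schwarz,
$$
\operatorname{av}_i\mathcal K(t_i,t_i+u_i)\ge c_L\Big(\lambda_{\min}(\operatorname{av}_ix_ix_i^T)-\frac{\sqrt2R^2b^4}{L^2}\Big)|\Theta-\hat\Theta|^2.\tag{D.1}
$$
Fix $L$ so that the bracket is at least $1/2$ with probability tending to one. The certifier returns $\infty$ if it is not.

The population version of (D.1) gives quadratic separation at $\Theta_0$. The conclusions of Lemma 9 follow as before, using entrywise Chebyshev bounds for the Hessian.

**The fluctuation term.** Define
$$
f_{y,t}(u)=\ell(y,t+u)-\ell(y,t)+\mathcal K(t,t+u).
$$
This function is $2B$-Lipschitz, vanishes at zero, and has mean zero under the model at $t$. Moreover,
$$
F_n(\Theta)-F_n(\hat\Theta)=-\operatorname{av}_i\mathcal K(t_i,t_i+u_i)+\operatorname{av}_if_{y_i,t_i}(u_i).
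$$

Let $j$ be even and $L_1=K_1\sqrt j$. Let $\mathcal J$ be the tensor-product Jackson operator on $[-L_1,L_1]^q$. It is a linear contraction in the supremum norm. Its values are polynomials of degree at most $j$ in each variable, and its error on Lipschitz functions is $O(L_1/j)$. Chebyshev's bound on polynomial growth outside the cube gives, for all $u$,
$$
|f_{y,t}-\mathcal Jf_{y,t}|(u)\le KL_1/j+KL_1(2|u|/L_1)^{qj}.
$$
The semidefinite program certifies $\operatorname{av}_i|u_i|^{qj}\le(K_2\sqrt j)^{qj}$ for all $\Theta$, with $K_2$ independent of $j$. Taking $K_1=4K_2$ makes the average remainder at most $K(j^{-1/2}+\sqrt j\,2^{-qj})$.

It remains to bound $\operatorname{av}_i\mathcal Jf_{y_i,t_i}(u_i)$. This is a polynomial in $\Theta-\hat\Theta$ with $O(d^{qj})$ coefficients. The certifier bounds it using their absolute values and $|\Theta-\hat\Theta|\le2R$.

Each coefficient is an average of a monomial in $x_i$ times a bounded function of $(y_i,t_i)$. That function is Lipschitz in $t_i$, and has conditional mean zero when $t_i$ is replaced by $\Theta_0^Tx_i$. The resulting bound is $O_P(d^{qj}\sqrt{d/n})$.

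Choose $j$ and then $a$ large. Together with (D.1), these bounds certify a gap $\kappa$ bounded away from zero. Lemma 8 completes the proof. ∎

## Appendix E. Proof of Proposition 6

The derivatives of $\log p$ are bounded, and the location family is identifiable with positive information. Thus Assumptions 1–3 hold. We omit the normalization of $\ell$, which cancels in all comparisons.

Let $H_j$ be the orthonormal Hermite polynomials, and put $\Sigma_m(z)=\sum_{j\le m}H_j(z)^2$. Mehler's formula gives
$$
\sum_m\Sigma_m(z)t^m=\frac{\exp(z^2t/(1+t))}{(1-t)\sqrt{1-t^2}}.
$$
Setting $z=0$ gives $\Sigma_m(0)=1/\alpha_m$. The derivative in $z$ equals $2zt(1-t^2)^{-1}\sum_jH_j(z)^2t^j$, so $\Sigma_m$ is nondecreasing in $|z|$.

Put $L=\log(1/\sigma)$ and $w=4\sigma L$. Write $\log p=\log((1-\alpha)p_1)+\varphi$. Since $p_1(u)\asymp e^{-|u|}$,
$$
\varphi\ge0,\qquad\varphi(u)=(L-|u|/\sigma)_++O(1),\qquad\varphi(u)\le K\sigma\ \text{ for }|u|\ge w.\tag{E.1}
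$$
In particular, $\mathbb E\varphi(e)=\alpha L+O(1)$ and $M_0=\alpha L+O(1)$. Constants in this appendix do not depend on $\sigma$.

### E.1 Order $m-1$ is insufficient

Take $A=1$. Since $\alpha_{m-1}>\alpha$, we can choose $C$ so large that $\mathbb E[1/\Sigma_{m-1}(e/C)]\ge\alpha+c$ for all $\sigma\le1$. This point is in $\mathcal D$ when $R$ is large.

Let $\mathsf p$ be a majorant of $z\mapsto\log p(e-Cz)$ of degree at most $2m-2$. Then $\mathsf p+K(1+|e|)(1+z^2)$ is nonnegative, and hence a sum of squares. By Cauchy–Schwarz, its Gaussian mean is at least its value at $e/C$ divided by $\Sigma_{m-1}(e/C)$. That value is at least $L-K$. Therefore
$$
M_{m-1}(1,C)\ge(\alpha+c)L-K>M_0
$$
for small $\sigma$.

### E.2 Order $m$ is sufficient

Let $z$, given $(e,s)$, have any law with Gaussian moments through degree $2m$. Put $\Delta=(A-1)s+Cz$ and $\rho^2=(A-1)^2+C^2>0$. By Lemma 7, it suffices to bound $\mathbb E[\log p(e-\Delta)-\log p(e)]$ below zero, uniformly over these laws.

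Given $e$, the variable $\Delta$ has mean zero, variance $\rho^2$ and fourth moment $3\rho^4$. Paley–Zygmund gives
$$
\mathbb P(|\Delta|\ge\rho/2\mid e)\ge3/16.\tag{E.2}
$$

*Case 1: $\rho\le c_1\sigma$.* The Fisher information of $p$ is at least $c/\sigma^2$, and $|(\log p)'''|\le K/\sigma^3$. Taylor's theorem gives the claim for small $c_1$.

In the other cases, the concave term $\log p_1$ contributes at most zero, by Jensen's inequality. We only need to treat $\varphi$. For the wide component of the noise, (E.1) and Chebyshev's inequality at level $\rho^{2/3}$ give
$$
\mathbb E[\varphi(e-\Delta)-\varphi(e)\mid\text{wide}]\le KL(w+\rho^{2/3})+K\sigma.\tag{E.3}
$$

*Case 2: $c_1\sigma\le\rho\le c_2\sigma$, for any fixed $c_2$.* The bound (E.3) is $o(1)$ as $\sigma\to0$. The functions $v\mapsto\varphi(\sigma v)-\varphi(0)$ are uniformly Lipschitz and converge in $\|\cdot\|_*$ to $\log p_1(v)-\log p_1(0)$. Strict concavity and (E.2) show that the narrow component contributes at most $-c+o(1)$.

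*Case 3: $c_2\sigma\le\rho\le\rho_0$.* By (E.1) and (E.2),
$$
\mathbb E[\varphi(e-\Delta)-\varphi(e)\mid\text{narrow}]\le K-\tfrac3{32}\min\{L,\rho/\sigma\}.
$$
The bound (E.3) is $o(1)$ if $\rho\le\sigma L$, and at most $KL\rho_0^{2/3}+o(1)$ otherwise. The total is negative for large $c_2$, small $\rho_0$ and small $\sigma$.

*Case 4: $\rho\ge\rho_0$.* We claim that
$$
\mathbb P(|e-\Delta|\le w)\le\alpha_m+o(1).\tag{E.4}
$$
Suppose first that $|C|\le c_3\le\rho_0/2$. Then $|A-1|\ge\rho_0/2$, and the bounded density of $s$ shows that the probability is at most $c_3+K(w+\sqrt{c_3})/\rho_0$. This proves (E.4) for a small constant $c_3$.

If $|C|>c_3$, then, given $(e,s)$, the event confines $z$ to an interval of length $o(1)$ about a point $z_0$. For large $|z_0|$, use Chebyshev's inequality. For bounded $z_0$, use the polynomial
$$
\Big(\sum_{j\le m}H_j(z)H_j(z_0)\Big)^2\Big/\,\Sigma_m(z_0)^2.
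$$
It is nonnegative, equals $1+o(1)$ on the interval, and has mean $1/\Sigma_m(z_0)\le\alpha_m$. This proves (E.4).

By (E.1), the total contribution in Case 4 is at most $(\alpha_m-\alpha+o(1))L+K<0$. Order $m$ is therefore sufficient. Since the $M_j$ are nonincreasing in $j$, all smaller orders are insufficient, and $m_*=m$. ∎
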